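\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbf P}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\iso{\simeq}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Universality of Lyubeznik numbers on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lyubeznik numbers of a complex projective toric variety
can vary with the embedding, and that the variation can be prescribed:
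up to an additive constant, every integer valued function on a projective
space over $\QQ$ which is upper semicontinuous in the Zariski topology
occurs along a linear family of polarizations. The varieties have only
hypersurface singularities, and the cones can be taken normal and
Cohen--Macaulay. We also give an explicit toric fivefold, with
transversal nodes, on which one Lyubeznik number takes two values.
\end{abstract}

\maketitle

\section*{\bf Introduction}

This paper is concerned with the way in which the Lyubeznik numbers of a
projective variety change with the embedding. We prove that they can change
on a toric variety, and that even in this class semicontinuity is the only
constraint on the variation of a single number along a linear family of
polarizations. Both facts follow from a formula which expresses certain
Lyubeznik numbers through the cohomology of a principal torus bundle.

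Unless stated otherwise, we work over $\CC$. Let $X$ be a projective
variety, embedded in $\PP^N$ by a very ample line bundle $L$. Let $R$ be the
local ring of $\CC^{N+1}$ at the origin and $I\subset R$ the ideal of the
cone over $X$. The Lyubeznik numbers are
$$\lambda_{i,j}(X,L)=\dim_{\CC}\Ext^i_R(\CC,H^{N+1-j}_I(R)).$$
It was shown in \cite{Ly1} that they are finite and are determined by the
local ring of the cone at its vertex. The following was asked in \cite{Ly2}.

\begin{question}
Are the numbers $\lambda_{i,j}(X,L)$ independent of $L$?
\end{question}

Zhang \cite{Zh} proved that they are in positive characteristic. In
characteristic zero the answer is affirmative for smooth $X$, by the work of
Garc\'{\i}a L\'opez and Sabbah \cite{GS} and of Switala \cite{Sw}. Reichelt,
Saito and Walther \cite{RSW} found reducible counterexamples, and Wang
\cite{Wa} found irreducible ones. Those examples are not normal, and so they
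leave the toric case undecided. In positive characteristic this is the
simplest case: a normal affine semigroup ring is Cohen--Macaulay, and hence
it has just one nonzero Lyubeznik number. Our first result gives the answer
for complex toric varieties.

\begin{theorem}\label{fivefold}
There is a projective toric variety $X$ of dimension five with very ample
line bundles $L$ and $L'$ such that
$$\lambda_{2,6}(X,L)=7\quad\text{and}\quad\lambda_{2,6}(X,L')=6.$$
Its singular locus is a disjoint union of three copies of
$\PP^1\times\PP^1$, along which $X$ is locally the product of a threefold
node and $\CC^2$.
\end{theorem}

Once dependence on $L$ is possible, one would like to know which functions
of $L$ arise. Fix very ample line bundles $L_1,\ldots,L_r$ on $X$, and for
nonzero $t\in\NN^r$ put $L^t=L_1^{t_1}\otimes\cdots\otimes L_r^{t_r}$.
Suppose that $X$ is a local complete intersection of dimension $n$ and that
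$i\geq 2$. The topological description in \cite{RSW} shows that
$\lambda_{i,n+1}(X,L^t)$ depends only on the point $[t]\in\PP^{r-1}(\QQ)$,
and that it can only jump up, along finitely many closed subsets defined
over $\QQ$. Our main result is the converse.

\begin{theorem}\label{universal}
Let $V_1,\ldots,V_s$ be arbitrary Zariski closed subsets of
$\PP^{r-1}_{\QQ}$, repetitions being allowed. Then there are a projective
toric variety $X$ with only hypersurface singularities, very ample line
bundles $L_1,\ldots,L_r$ on $X$ and integers $i\geq 2$ and $c$ such that
$$\lambda_{i,\,\dim X+1}(X,L^t)=c+\#\{\nu\mid [t]\in V_{\nu}\}$$
for every nonzero $t\in\NN^r$.
\end{theorem}

For instance, the exceptional polarizations in such a family can be given by
the rational points of a curve of any genus. It also follows that there is
no bound for the number of Lyubeznik tables of a toric variety. We point out
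that the dimension of $X$ in Theorem~\ref{universal} grows with the data,
and that the theorem prescribes one entry of the table, not all of them.

\medskip

As in \cite{RSW} and \cite{Wa}, the source of the variation is the failure
of the hard Lefschetz theorem on the part of $H^*(X)$ which is not pure. To
control this part we start with a principal $(\CC^*)^k$-bundle $G$ over a
smooth projective variety $Y$. We compactify $G$ to a projective bundle $Z$,
and blow up $Z\times\PP^1$ along a copy of the boundary $Z\setminus G$. In
low degrees, the non-pure cohomology of the resulting variety is a shift of
$H^*(G)$. Its Lefschetz operators are therefore governed by the quotient of
$H^*(Y)$ by $k$ linear forms, and these forms can be chosen freely.

The cohomology of singular toric varieties is known to be sensitive to more
than combinatorial data. McConnell \cite{Mc} showed that their Betti numbers
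are not determined by the face poset of the fan. Kim and Venkatesh \cite{KV}
used Lefschetz operators to prove the same for the local cohomological
dimension. In our results the fan of $X$ stays fixed, and only the
polarization moves.

\bigskip

Section 1 recalls how Lyubeznik numbers are computed from the Lefschetz
operator. In Section 2 we study the blow-up described above and prove the
basic formula, Theorem~\ref{formula}. The fivefold is its smallest
instance and is treated in Section 3. In Section 4 we realize the rank of
an arbitrary matrix of linear forms, and deduce Theorem~\ref{universal}.

\section{Lyubeznik numbers and the Lefschetz operator}

Cohomology is taken with rational coefficients, and $b_m(V)$ is the
$m$-th Betti number of $V$. For toric varieties we refer to \cite{Fu}, and
for mixed Hodge theory to \cite{PS}. We will often use that morphisms of
mixed Hodge structures are strict, so that each step $W_l$ of the weight
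filtration is an exact functor.

For a line bundle $L$ on a variety $V$ we put
$$\kappa_m(V,L)=\dim\ker\bigl(c_1(L):H^m(V)\longrightarrow
H^{m+2}(V)\bigr).$$
In particular, $\kappa_m=0$ for $m<0$. The next proposition is a special
case of the results in \cite{RSW}, and it goes back to \cite{GS} when $X$
is smooth. We give the argument in order to fix the indices.

\begin{proposition}\label{link}
Let $X$ be a projective variety of dimension $n$ which is a local complete
intersection, and let $L$ be very ample. If $i\geq 2$ and $m=n+1-i$, then
$$\lambda_{i,n+1}(X,L)=b_m(X)-b_{m-2}(X)+\kappa_{m-2}(X,L)
+\kappa_{m-1}(X,L).$$
\end{proposition}

\begin{proof}
Let $C\subset\CC^{N+1}$ be the cone over $X$, let $U=C\setminus\{0\}$, and
let $e$ be the inclusion of the origin. The sheaf
$\mathcal M=\mathcal H^{N-n}_C(\O_{\CC^{N+1}})$ is a regular holonomic
$\mathcal D$-module. By \cite{Ly1}, $H^i_{\{0\}}(\mathcal M)$ is a direct
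sum of $\lambda_{i,n+1}(X,L)$ copies of the injective hull of the residue
field. Let $\F$ be the perverse sheaf attached to $\mathcal M$ by the de
Rham functor. The Riemann--Hilbert correspondence (see \cite{HTT}) gives
$$\lambda_{i,n+1}(X,L)=\dim H^i(e^!\F).$$

Since $U$ is a local complete intersection, $\mathcal M$ is the only nonzero
local cohomology sheaf away from the origin. Hence
$\F|_U\iso\omega_U[-n-1]$, where $\omega_U$ is the topological dualizing
complex. The stalks of $\F$ vanish in positive degrees. If $B$ is a small
open ball around the origin, it follows that for $i\geq 2$
$$H^i(e^!\F)\iso H^{i-1}(U\cap B,\F)\iso H^{BM}_{n+2-i}(U\cap B,\CC).$$
Now $U\cap B$ is homeomorphic to $K\times\RR$, where $K$ is the circle bundle
of $L^{-1}$. Therefore $\lambda_{i,n+1}(X,L)=b_m(K)$, and the formula follows
from the Gysin sequence of $K\longrightarrow X$.
\end{proof}

\begin{corollary}\label{semicontinuity}
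Let $X$ and $i$ be as in Proposition~\ref{link}, and let $L_1,\ldots,L_r$ be
very ample. Then there are an integer $c$ and closed subsets
$V_1,\ldots,V_s\subset\PP^{r-1}_{\QQ}$ such that
$\lambda_{i,n+1}(X,L^t)=c+\#\{\nu\mid [t]\in V_{\nu}\}$ for all nonzero
$t\in\NN^r$.
\end{corollary}

\begin{proof}
Multiplication by $c_1(L^t)$ on $H^{m-2}(X)\oplus H^{m-1}(X)$ is given by a
matrix of rational linear forms in $t$. We let $V_{\nu}$ be the locus where
its kernel has dimension at least $\nu$.
\end{proof}

{\bf Remark.} The numbers in Proposition~\ref{link} do not change if $L$ is
replaced by a positive power. Thus in Theorems~\ref{fivefold} and
\ref{universal} each embedding can be replaced by a projectively normal one.
The coordinate ring of the cone is then a normal affine semigroup ring, and
is Cohen--Macaulay by Hochster's theorem \cite{Ho}.

\smallskip

For a projective, possibly reducible, variety $V$ we write
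$$J^m(V)=W_{m-1}H^m(V).$$
The sum of these spaces is an ideal in $H^*(V)$, which is zero if $V$ is
smooth.

\begin{lemma}\label{pure}
If $X$ is an irreducible projective variety, $L$ is ample and $m<\dim X$,
then the kernel of $c_1(L)$ on $H^m(X)$ is contained in $J^m(X)$.
\end{lemma}

\begin{proof}
The natural map $H^m(X)\longrightarrow IH^m(X)$ to intersection cohomology
commutes with $c_1(L)$, and its kernel is $J^m(X)$ by a theorem of Weber
\cite{We}. On the other hand, $c_1(L)$ is injective on $IH^m(X)$ for
$m<\dim X$, by the hard Lefschetz theorem of \cite{BBD}.
\end{proof}

\section{Blowing up the boundary of a torus bundle}

Throughout this section $Y$ is a smooth connected projective variety of
dimension $y$, and $M_1,\ldots,M_k$ are line bundles on $Y$, with $k\geq 2$.
Let $Z$ be the bundle of lines in $\O_Y\oplus M_1\oplus\cdots\oplus M_k$,
and let $\Delta\subset Z$ be the union of the $k+1$ coordinate hyperplane
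bundles. This is a connected divisor with simple normal crossings. Its
complement $G=Z\setminus\Delta$ is the principal $(\CC^*)^k$-bundle over $Y$
associated with $M_1,\ldots,M_k$. We consider the blow-up
$$\pi:X\longrightarrow Z\times\PP^1$$
along $\Delta\times\{0\}$, and we put $n=\dim X=y+k+1$. We identify $G$
with $G\times\{\infty\}\subset X$, so that line bundles on $X$ can be
restricted to $G$.

In local coordinates the center is defined by $(\tau,z_1\cdots z_l)$, where
$\tau$ is a coordinate on $\PP^1$ and $l\leq k$. The two charts of the
blow-up are
\begin{equation}\label{charts}
\{\tau u=z_1\cdots z_l\}\quad\text{and}\quad\{\tau=vz_1\cdots z_l\}.
\end{equation}
The first is a normal hypersurface and the second is smooth. Hence $X$ is
normal and has only hypersurface singularities. The exceptional divisor $E$
is the projectivization of a rank two vector bundle on $\Delta$. If $Y$ is
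toric, then $Z$ is toric and the center is invariant, so that $X$ is toric
as well.

\begin{theorem}\label{formula}
If $L$ is a very ample line bundle on $X$ and
$0\leq j\leq\min\{k,y\}-2$, then
$$\lambda_{y-j,\,n+1}(X,L)=b_{k+j+2}(X)-b_{k+j}(X)
+\kappa_{j-1}(G,L|_G)+\kappa_j(G,L|_G).$$
\end{theorem}

The proof consists in passing from $X$ to $\Delta$, and then from $\Delta$
to $G$. These steps are carried out in the following two lemmas.

\begin{lemma}\label{blowup}
{\rm (i)} There are exact sequences of mixed Hodge structures
$$0\longrightarrow H^m(Z\times\PP^1)\longrightarrow H^m(X)\longrightarrow
H^{m-2}(\Delta)(-1)\longrightarrow 0,$$
compatible with multiplication by $H^2(Z)$. They induce isomorphisms
$J^m(X)\iso J^{m-2}(\Delta)$.

{\rm (ii)} A class $\eta\in H^2(X)$ acts on $J^*(X)$ in the same way as the
pull-back to $X$ of the class $\eta|_{Z\times\{\infty\}}\in H^2(Z)$.
\end{lemma}

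\begin{proof}
(i) The map $\pi^*$ is injective, since $\pi$ is proper and birational and
its target is smooth and projective. The Mayer--Vietoris sequence of the
blow-up therefore breaks into short exact sequences
$$0\longrightarrow H^m(Z\times\PP^1)\longrightarrow H^m(X)\oplus
H^m(\Delta)\longrightarrow H^m(E)\longrightarrow 0.$$
Thus the cokernel of $\pi^*$ is $H^m(E)/H^m(\Delta)$, and this is
$H^{m-2}(\Delta)(-1)$ by the projective bundle formula. For the last
assertion we apply $W_{m-1}$, which kills $H^m(Z\times\PP^1)$.

(ii) Let $Z_{\infty}=Z\times\{\infty\}$ and let $Z_0$ be the proper
transform of $Z\times\{0\}$. The divisor $Z_0$ misses the first chart in
(\ref{charts}) and is given by $v=0$ in the second one. Hence both $Z_0$
and $Z_{\infty}$ are isomorphic to $Z$ and lie in the smooth locus of $X$.
Moreover, $E$ is linearly equivalent to $Z_{\infty}-Z_0$.

If $D$ is one of these two divisors, then multiplication by $[D]$ factors as
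$$H^m(X)\longrightarrow H^m(D)\iso H^{m+2}(X,X\setminus D)
\longrightarrow H^{m+2}(X),$$
the middle map being the Thom isomorphism. The first map vanishes on
$J^m(X)$, because $H^m(D)$ is pure. It follows that $[Z_{\infty}]$ and
$[E]$ annihilate $J^*(X)$.

Since $\Delta$ is connected and $E$ has nonzero degree on the fibers of
$E\longrightarrow\Delta$, part (i) allows us to write
$\eta=\eta_Z+a[Z_{\infty}]+b[E]$, where $\eta_Z$ comes from $H^2(Z)$ and
$a,b\in\QQ$. The last two terms restrict to zero on $Z_{\infty}$, and the
assertion follows.
\end{proof}

\begin{lemma}\label{boundary}
For every integer $j$ there is an injective map
$$J^{k-1+j}(\Delta)\longrightarrow H^j(G).$$
These maps are compatible with multiplication by $H^2(Z)$, and they are
bijective for $j\leq k-2$.
\end{lemma}

\begin{proof}
After choosing hermitian metrics on the $M_i$, we can write
$G\iso K\times\RR^k$, with $K$ a compact manifold. This gives an isomorphism
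of $H^*(G)$-modules $H^{k+j}_c(G)\iso H^j(G)$. We compose it with the map
$\partial$ in the exact sequence of mixed Hodge structures
\begin{equation}\label{pair}
H^m(Z)\longrightarrow H^m(\Delta)\overset{\partial}{\longrightarrow}
H^{m+1}_c(G)\longrightarrow H^{m+1}(Z),
\end{equation}
where $m=k-1+j$. The kernel of $\partial$ is pure of weight $m$, so that
$\partial$ is injective on $J^m(\Delta)$.

For surjectivity, we claim that all the weights of $H^a(G)$ are at least
$2a-2y$, for every $a$. This property holds for $Y$, whose cohomology is
pure and vanishes above degree $2y$. It passes from a smooth variety $V$ to
a principal $\CC^*$-bundle $V'$ over $V$, by the Gysin sequence
$$H^a(V)\longrightarrow H^a(V')\longrightarrow H^{a-1}(V)(-1).$$
As $G$ is obtained from $Y$ by $k$ such steps, the claim follows.

Since $\dim G=y+k$, Poincar\'e duality now shows that the weights of
$H^{m+1}_c(G)$ are at most $2(m+1)-2k=2j$. If $j\leq k-2$, then
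$2j\leq m-1$. In this case, applying $W_{m-1}$ to (\ref{pair}) gives
$J^m(\Delta)\iso H^{m+1}_c(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $l$ be either $j-1$ or $j$. We have $k+1+l<n$, and so
Lemma~\ref{pure} shows that $\kappa_{k+1+l}(X,L)$ is the dimension of the
kernel of
$$c_1(L):J^{k+1+l}(X)\longrightarrow J^{k+3+l}(X).$$
By Lemmas~\ref{blowup} and \ref{boundary}, the source is isomorphic to
$H^l(G)$, the target embeds in $H^{l+2}(G)$, and the map becomes
multiplication by $c_1(L|_G)$. Therefore
$$\kappa_{k+1+l}(X,L)=\kappa_l(G,L|_G).$$
It remains to apply Proposition~\ref{link} with $i=y-j\geq 2$ and
$m=k+j+2$.
\end{proof}

In order to use the formula, we need to know which line bundles on $G$ come
from polarizations of $X$. When $M_1$ is ample, no positivity condition
remains.

\begin{lemma}\label{polarization}
Suppose that $M_1$ is ample. For every $A\in\Pic(Y)$ there is a very ample
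$L\in\Pic(X)$ such that $L|_G$ is the pull-back of $A$.
\end{lemma}

\begin{proof}
We omit pull-backs from the notation. The line bundle
$H=\O_Z(1)\otimes M_1^a$ is ample on $Z$ for $a\gg 0$. Hence
$L_0=(H\boxtimes\O_{\PP^1}(1))^b\otimes\O_X(-E)$ is ample on $X$ for
$b\gg 0$. Each of $\O_Z(1)$, $M_1$, $\O_{\PP^1}(1)$ and $\O_X(E)$ is trivial
on $G$. We can therefore take $L=A\otimes L_0^d$, with $d\gg 0$.
\end{proof}

\section{A toric fivefold}

The smallest case covered by Theorem~\ref{formula} is $k=y=2$ and $j=0$.
It already gives a nonconstant Lyubeznik number.

\begin{proof}[Proof of Theorem~\ref{fivefold}]
We take $Y=\PP^1\times\PP^1$, $k=2$, $M_1=\O(1,1)$ and $M_2=\O$. Then $X$ is
a projective toric variety of dimension five. The divisor $\Delta$ has no
triple points, and its double locus consists of three disjoint sections of
$Z\longrightarrow Y$. The assertion about the singularities follows from
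(\ref{charts}).

The Gysin sequence gives
$$b_1(G)=1\quad\text{and}\quad H^2(G)=H^2(Y)/\QQ\,c_1(\O(1,1)).$$
We have $b_2(Z)=3$ and $b_4(Z)=4$, and hence $b_2(Z\times\PP^1)=4$ and
$b_4(Z\times\PP^1)=7$. By the case $j=0$ of Lemma~\ref{boundary}, the map
$H^1(\Delta)\longrightarrow H^2_c(G)$ is surjective. As $H^3(Z)=0$, we get
an exact sequence
$$0\longrightarrow H^2(Z)\longrightarrow H^2(\Delta)\longrightarrow
H^3_c(G)\longrightarrow 0.$$
Since $H^3_c(G)\iso H^1(G)$, this shows that $b_2(\Delta)=4$. By
Lemma~\ref{blowup} (i), we have $b_2(X)=5$ and $b_4(X)=11$.

Theorem~\ref{formula} now says that for every very ample $L$ on $X$
$$\lambda_{2,6}(X,L)=6+\kappa_0(G,L|_G)=
\begin{cases}
7&\text{if $c_1(L|_G)=0$ in $H^2(G)$,}\\
6&\text{otherwise.}
\end{cases}$$
Both cases occur, by Lemma~\ref{polarization} applied to $A=\O$ and
$A=\O(1,0)$.
\end{proof}

{\bf Remark.} The example can be written down in terms of polytopes. For an
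integer $d\geq 5$, let $P_d\subset\RR^6$ be defined by
\begin{gather*}
x_0+x_1+x_2=4,\qquad 0\leq w\leq 2,\qquad
x_i\geq 0,\quad w+x_i\geq 1\quad(i=0,1,2),\\
0\leq y_1\leq 5-x_1,\qquad 0\leq y_2\leq d-x_1.
\end{gather*}
This is the polytope of the ample line bundle
$$\bigl((\O_Z(4)\otimes\O_Y(5,d))\boxtimes\O_{\PP^1}(2)\bigr)
\otimes\O_X(-E).$$
All the $P_d$ have the same normal fan. For the semigroup ring of $4P_d$,
we have $\lambda_{2,6}=7$ if $d=5$ and $\lambda_{2,6}=6$ if $d>5$.

\section{Prescribing the dependence on the embedding}

We now use Theorem~\ref{formula} with $j=2$. Theorem~\ref{universal} will be
deduced from the following statement, which says that the rank of an
arbitrary matrix can be read from a Lyubeznik number.

\begin{theorem}\label{matrices}
Let $a_1,\ldots,a_r\in\Hom(\QQ^p,\QQ^q)$ be linearly independent, and put
$a(t)=\sum_l t_la_l$. There are a projective toric variety $X$ with only
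hypersurface singularities, very ample line bundles $L_1,\ldots,L_r$ on $X$
and integers $i\geq 2$ and $c$ such that
$$\lambda_{i,\,\dim X+1}(X,L^t)=c+\dim\ker a(t)$$
for all nonzero $t\in\NN^r$. Moreover, $X$, $i$ and $c$ depend only on $p$
and $q$.
\end{theorem}

We first encode matrices in a commutative algebra whose relations are
products of two linear forms. Let $P=\QQ^p$, $V=\Hom(\QQ^p,\QQ^q)$ and
$\Lambda=V\oplus P$. Let
$$Q\subset V\otimes P\subset\Sym^2\Lambda$$
be the kernel of the evaluation map $V\otimes P\longrightarrow\QQ^q$.

\begin{lemma}\label{algebra}
{\rm (i)} The space $Q$ is spanned by products $vw$, with $v\in V$ and
$w\in P$.

{\rm (ii)} If $a\in V$ is nonzero, then multiplication by $a$, as a map
$\Lambda\longrightarrow\Sym^2\Lambda/Q$, has kernel $\ker a\subset P$.
\end{lemma}

\begin{proof}
(i) Let $w_1,\ldots,w_p$ be the standard basis of $P$. Let
$v_{\alpha\beta}\in V$ send $w_{\alpha}$ to the $\beta$-th basis vector of
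$\QQ^q$, and the other $w_{\gamma}$ to zero. For $\alpha\neq\gamma$, the
products
$$v_{\alpha\beta}w_{\gamma}\quad\text{and}\quad
(v_{\alpha\beta}-v_{\gamma\beta})(w_{\alpha}+w_{\gamma})$$
lie in $Q$. Modulo these, $V\otimes P$ is spanned by the $q$ elements
$v_{1\beta}w_1$. Since $Q$ has codimension $q$ in $V\otimes P$, the above
products span $Q$.

(ii) We have $\Sym^2\Lambda/Q\iso\Sym^2V\oplus\QQ^q\oplus\Sym^2P$.
Multiplication by $a$ is the direct sum of the injective map
$V\longrightarrow\Sym^2V$ and of $a:P\longrightarrow\QQ^q$.
\end{proof}

Relations of this form occur in the cohomology of smooth toric varieties.
This is what allows us to realize the algebra by a torus bundle.

\begin{lemma}\label{realization}
There are a smooth projective toric variety $Y$ of dimension $y\geq 4$ and
line bundles $M_1,\ldots,M_k$ on $Y$, with $k\geq 4$ and $M_1$ ample, such
that the associated torus bundle $G$ has the following properties.

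{\rm (i)} $H^1(G)=0$, and $H^2(Y)\longrightarrow H^2(G)$ is surjective.

{\rm (ii)} There is an isomorphism $H^2(G)\iso\Lambda$ under which the kernel
of the cup product $\Sym^2H^2(G)\longrightarrow H^4(G)$ corresponds to $Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{algebra} (i), we can choose products
$f_1g_1,\ldots,f_Ng_N$ spanning $Q$, with $f_{\nu},g_{\nu}\in\Lambda$. Let
$B$ be the blow-up of $\PP^3$ at a fixed point of the torus. The hyperplane
class $h$ and the exceptional class $e$ form a basis of $H^2(B)$. We have
$he=0$, while $h^2$ and $e^2$ form a basis of $H^4(B)$. We put
$$Y=B^N\times(\PP^2)^u,\qquad u=\dim\Lambda+4.$$
Then $H^2(Y)$ has a basis consisting of the classes $h_{\nu},e_{\nu}$ of the
factors $B$ and the hyperplane classes $x_1,\ldots,x_u$ of the factors
$\PP^2$. By the K\"unneth formula,
$$H^4(Y)=\Sym^2H^2(Y)/\langle h_1e_1,\ldots,h_Ne_N\rangle.$$

Fix an ample line bundle $M_1$ on $Y$. We define a surjective linear map
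$\phi:H^2(Y)\longrightarrow\Lambda$ as follows. We put
$\phi(h_{\nu})=f_{\nu}$ and $\phi(e_{\nu})=g_{\nu}$, and we send
$x_1,\ldots,x_{u-1}$ to a spanning set of $\Lambda$. As the coefficient of
$x_u$ in $c_1(M_1)$ is positive, we can then choose $\phi(x_u)$ so that
$\phi(c_1(M_1))=0$. Since $H^2(Y)=\Pic(Y)\otimes\QQ$, there are line bundles
$M_2,\ldots,M_k$ such that $c_1(M_1),\ldots,c_1(M_k)$ is a basis of
$C=\ker\phi$. Note that $k=2N+4$.

The Leray spectral sequence of $G\longrightarrow Y$ has
$E_2^{a,b}=H^a(Y)\otimes\wedge^bC$, and $d_2$ is the Koszul differential
defined by the inclusion $C\subset H^2(Y)$. In particular, $d_2$ is
injective on $E_2^{0,b}$ for every $b\geq 1$. Moreover, $E_2^{a,b}=0$ for
odd $a$. It follows that $H^1(G)=0$ and that
$H^2(G)=H^2(Y)/C\iso\Lambda$.

It also follows that $E_3^{1,2}=E_4^{0,3}=0$, so that $d_2$ is the only
differential reaching the position $(4,0)$. The image of $H^4(Y)$ in
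$H^4(G)$ is therefore
$$H^4(Y)/(C\cdot H^2(Y))\iso\Sym^2\Lambda/\langle f_1g_1,\ldots,f_Ng_N
\rangle=\Sym^2\Lambda/Q,$$
which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrices}]
Let $X$ be the toric variety constructed in Section 2 from the data in
Lemma~\ref{realization}. We identify $H^2(G)$ with $\Lambda$. There are a
positive integer $D$ and line bundles $A_1,\ldots,A_r$ on $Y$ such that
$c_1(A_l)$ has image $Da_l\in V\subset\Lambda$. By
Lemma~\ref{polarization}, we find very ample $L_l\in\Pic(X)$ with
$c_1(L_l|_G)=Da_l$.

If $t\in\NN^r$ is nonzero, then $L^t$ is very ample and
$c_1(L^t|_G)=Da(t)\neq 0$. Lemmas~\ref{realization} and \ref{algebra} (ii)
give
$$\kappa_1(G,L^t|_G)=0\quad\text{and}\quad
\kappa_2(G,L^t|_G)=\dim\ker a(t).$$
Since $k,y\geq 4$, Theorem~\ref{formula} applies with $j=2$. We obtain the
assertion with $i=y-2$ and $c=b_{k+4}(X)-b_{k+2}(X)$.
\end{proof}

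The last ingredient is the description of a closed set as a degeneracy
locus. It is the standard Veronese argument, which is used for example in
\cite{Re} to realize projective varieties as quiver Grassmannians.

\begin{lemma}\label{degeneracy}
For every closed subset $V_0\subset\PP^{r-1}_{\QQ}$ there is a matrix $a(t)$
of rational linear forms in $t_1,\ldots,t_r$ such that for all nonzero
$t\in\QQ^r$, the kernel of $a(t)$ has dimension one if $[t]\in V_0$, and is
zero otherwise.
\end{lemma}

\begin{proof}
Let $S=\QQ[T_1,\ldots,T_r]$, and write $V_0$ as the zero set of forms
$F_1,\ldots,F_h$ of the same degree $d\geq 1$. We impose on a linear
functional $\psi:S_d\longrightarrow\QQ$ the equations
$$t_{\alpha}\psi(T_{\beta}g)-t_{\beta}\psi(T_{\alpha}g)=0
\quad\text{and}\quad t_{\alpha}\psi(F_l)=0,$$
for all indices $\alpha,\beta,l$ and all monomials $g$ of degree $d-1$. Let
$a(t)$ be the matrix of this system. The first group of equations says that
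$\psi$ vanishes on the degree $d$ part of the ideal of the point $[t]$, that
is, $\psi$ is a multiple of the evaluation at $t$. A nonzero multiple
satisfies the second group if and only if $[t]\in V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We apply Lemma~\ref{degeneracy} to each $V_{\nu}$. Let $a(t)$ be the direct
sum of the resulting matrices and of the column with entries
$t_1,\ldots,t_r$. The last block is injective for $t\neq 0$, and it makes
the coefficients of $a(t)$ linearly independent. Hence
$$\dim\ker a(t)=\#\{\nu\mid [t]\in V_{\nu}\}$$
for all nonzero $t$, and Theorem~\ref{matrices} completes the proof.
\end{proof}

Taking for the $V_{\nu}$ points of $\PP^1$, each repeated a suitable number
of times, we get the following consequence.

\begin{corollary}
For any nonnegative integers $e_1,\ldots,e_s$ there are a projective toric
variety $X$, very ample $L_1,L_2\in\Pic(X)$ and integers $i$ and $c$ such
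that
$$\lambda_{i,\,\dim X+1}(X,L_1\otimes L_2^{l})=c+e_l
\quad\text{for }1\leq l\leq s.$$
In particular, the number of distinct Lyubeznik tables of a projective toric
variety can be arbitrarily large.
\end{corollary}

\end{document}
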